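\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]

\newcommand\R{\mathbb{R}}
\newcommand\Prob{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\dd{\,\mathrm{d}}
\renewcommand\epsilon{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Coupling Brownian motions at time infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Brownian motions in a separable Banach space can be coupled to meet only if their starting points differ by a Cameron--Martin vector. Candellero and Kendall asked whether, for arbitrary starting points, they can at least be coupled so that their distance tends to $0$ almost surely. We show that this is possible in every abstract Wiener space, by a co-adapted coupling. We also determine all attainable almost sure rates of convergence, by one integral test for arbitrary couplings and another for co-adapted ones. The two tests differ for every initial displacement outside the Cameron--Martin space.
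\end{abstract}

\section{Introduction}

Two Brownian motions in $\R^d$ are easily made to meet: one lets them move as mirror images of each other until they reach the mirror. In an infinite-dimensional Banach space $W$, this works only if the initial displacement $x$ lies in the Cameron--Martin space $H$, a dense subspace of measure zero. For all other $x$, the distributions of the two processes remain mutually singular at all times.

Candellero and Kendall \cite{CK} therefore considered {\em coupling at time infinity}, which means that the distance between the two processes tends to $0$ almost surely. They achieved this when $W$ has a basis that is compatible with the inner product of $H$. They asked whether it is always possible and, if not, which geometric property of the space is needed. We show that no condition is needed at all.

We then go further and determine how fast the distance can decay. Write $\norm{\cdot}$ for the norm of $W$ and $|\cdot|$ for that of $H$. The answer depends on the space and on $x$ only through the convex function
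\begin{equation}\label{N}
N(\epsilon):=\min\{|h|:\ h\in H,\ \norm{x-h}\leq\epsilon\},\qquad\epsilon>0.
\end{equation}
Let $r$ be a positive continuous function that decreases to $0$. We prove that there is a coupling whose distance is eventually at most $r(t)$ if and only if
\begin{equation}\label{I}
I(x,r):=\int_1^\infty\frac{N(r(t))^2}{t^2}\dd t
\end{equation}
is finite. Such a coupling can be chosen co-adapted, that is, without either process anticipating the other, if and only if
\begin{equation}\label{J}
J(x,r):=\int_0^{\norm{x}}\inf_{t>0}\Big(\frac1{r(t)}+\frac{|N'(\epsilon)|}{\sqrt t}\Big)\dd\epsilon
\end{equation}
is finite.

Section \ref{prelim} fixes the notation and lists the classical results that we use. Section \ref{earlier} describes the work of Candellero and Kendall, and their question is answered by Theorem \ref{exist} in Section \ref{reflect}.

Section \ref{general} treats arbitrary couplings and establishes the test \eqref{I}, see Theorem \ref{thmI}. Section \ref{coadapted} establishes the test \eqref{J}, see Theorem \ref{thmJ}. It ends by showing that, for every $x\notin H$, some attainable rate is out of reach of all co-adapted couplings.

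\section{Preliminaries: Wiener spaces and couplings}\label{prelim}

Throughout, $(W,H,\mu)$ is an abstract Wiener space. Thus $W$ is a separable real Banach space, $\mu$ is a centered Gaussian measure on $W$ with full support, and $H$ is its Cameron--Martin space, a Hilbert space that is densely and continuously embedded in $W$. For $\ell\in W^*$, we write $\norm{\ell}$ for the dual norm and
$$\sigma(\ell):=\Big(\int_W\ell^2\dd\mu\Big)^{1/2}=\sup\{\ell(h):\ h\in H,\ |h|\leq1\}.$$
Note that $\sigma(\ell)>0$ unless $\ell=0$. The facts about Gaussian measures used below can be found in \cite{Bogachev} and in Chapter 8 of \cite{Stroock}, and those from stochastic calculus in \cite{RY}.

A {\em Brownian motion} in $W$ is a continuous process $(B_t)_{t\geq0}$ with $B_0=0$ and independent increments, such that $(B_t-B_s)/\sqrt{t-s}$ has law $\mu$ for $s<t$. It is an {\em $(\mathcal F_t)$-Brownian motion} if, in addition, it is adapted to the filtration $(\mathcal F_t)$ and $B_t-B_s$ is independent of $\mathcal F_s$. Filtrations are tacitly augmented to satisfy the usual conditions. Every unit vector $e\in H$ then gives rise to a standard real $(\mathcal F_t)$-Brownian motion $\beta^e$, the coordinate of $B$ in direction $e$. Its quadratic covariation with $\ell(B)$ at time $t$ is $\ell(e)\,t$.

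\begin{definition}
A {\em coupling with displacement $x\in W$} is a pair of processes $(X,Y)$ on one probability space such that $X-x$ and $Y$ are Brownian motions. We write $D_t:=X_t-Y_t$. The coupling is {\em co-adapted} if $X-x$ and $Y$ are $(\mathcal F_t)$-Brownian motions for a common filtration. It {\em succeeds at time infinity} if $\norm{D_t}\to0$ almost surely as $t\to\infty$.
\end{definition}

Co-adapted couplings are called immersion or Markovian couplings in \cite{CK}. By translation invariance, it is no restriction that $Y$ starts at $0$. We always assume $x\neq0$.

\begin{definition}
A {\em rate} is a continuous non-increasing function $r:[0,\infty)\to(0,\infty)$ with $\lim_{t\to\infty}r(t)=0$.
\end{definition}

The set of competitors in \eqref{N} is non-empty, convex and closed in $H$, so the minimum exists. The function $N$ is convex, non-increasing and vanishes exactly on $[\norm x,\infty)$. In particular, it is continuous, and strictly decreasing on $(0,\norm x]$. By $N'$ we mean its right derivative. Moreover,
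\begin{equation}\label{unbounded}
\lim_{\epsilon\to0}N(\epsilon)=\infty\qquad\text{if }x\notin H.
\end{equation}
Otherwise a sequence of minimizers with $\epsilon\to0$ would converge weakly in $H$, and its limit would have to be $x$.

We need three more classical facts. First, the time $T_a$ at which a standard real Brownian motion first reaches the level $a>0$ satisfies
\begin{equation}\label{passage}
\Prob(T_a>t)\leq a/\sqrt t,
\end{equation}
by the reflection principle. Second, let $g:[0,\infty)\to H$ be absolutely continuous with $g(0)=0$ and energy $\mathcal E(g):=\int_0^\infty|g'(t)|^2\dd t$. The Cameron--Martin theorem implies that the laws of the paths $B$ and $B+g$ satisfy
\begin{equation}\label{CM}
\norm{\mathcal L(B)-\mathcal L(B+g)}_{\mathrm{TV}}\leq\sqrt{\mathcal E(g)}.
\end{equation}
The third fact is due to Goldstein \cite{Goldstein}, see also Chapter 4 of \cite{Thorisson}.

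\begin{theorem}\label{Goldstein}
Let $(U_k)_{k\geq0}$ and $(V_k)_{k\geq0}$ be random sequences in a Polish space. If the total variation distance between the laws of $(U_k)_{k\geq n}$ and $(V_k)_{k\geq n}$ tends to $0$ as $n\to\infty$, then the sequences can be coupled so that almost surely $U_k=V_k$ for all large $k$.
\end{theorem}

\section{Copies that approach without meeting}\label{earlier}

The main results of \cite{CK} can be summarized as follows.

\begin{proposition}[Candellero and Kendall]\label{CKprop}\hfill
\begin{enumerate}[(a)]
\item There is a coupling with displacement $x$ such that almost surely $X_t=Y_t$ for all large $t$ if and only if $x\in H$. It can then be chosen co-adapted.
\item If some orthonormal basis of $H$ is a Schauder basis of $W$, then for every $x\in W$ there is a co-adapted coupling that succeeds at time infinity.
\end{enumerate}
\end{proposition}

The coupling in (a) is the reflection coupling, cf.\ \cite{LR}. For (b), they write $x$ as a rapidly converging sum of vectors that are orthogonal in $H$, and reflect in all these directions at once. The maximal inequality and the Borel--Cantelli lemma then control the distance. Orthogonality ensures that the reflections do not interfere with each other.

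Part (b) covers all Hilbert spaces $W$. In Section 5.1 of \cite{CK}, it is extended to finite-dimensional decompositions that are orthogonal in $H$, and an extension to norming Markushevich bases that are orthogonal in $H$ is outlined. The general case is posed there as an open question. We are not aware of later progress on it, or of earlier results on the optimal rates.

\section{One reflection at a time}\label{reflect}

The question has an affirmative answer.

\begin{theorem}\label{exist}
In every abstract Wiener space and for every displacement $x\in W$, there is a co-adapted coupling that succeeds at time infinity.
\end{theorem}

We keep the reflections and the Borel--Cantelli argument of \cite{CK}, but carry out the reflections one after another. This makes orthogonality unnecessary. The following proposition describes the construction, which will also give the optimal co-adapted rates in Section \ref{coadapted}.

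\begin{proposition}\label{successive}
Let $x\notin H$ and suppose that $x=\sum_{j\geq1}h_j$, where $h_j\in H\setminus\{0\}$ and $\sum_j\norm{h_j}<\infty$. Then there are a co-adapted coupling with displacement $x$, finite stopping times $0=\tau_0<\tau_1<\dots$ tending to infinity, and random variables $R_j$ such that
\begin{equation}\label{stage}
\norm{D_t}\leq R_j\,\norm{h_j}+\sum_{i>j}\norm{h_i}\qquad\text{for }\tau_{j-1}\leq t\leq\tau_j,
\end{equation}
and, for all $u,t>0$,
\begin{equation}\label{tails}
\Prob(R_j\geq u)\leq\frac1u,\qquad\Prob(\tau_j>t)\leq\frac{|h_1|+\dots+|h_j|}{\sqrt t}.
\end{equation}
\end{proposition}

\begin{proof}
Let $B$ be a Brownian motion with natural filtration $(\mathcal F_t)$. Put $e_j:=h_j/|h_j|$ and $\beta^j:=\beta^{e_j}$, and define
$$\tau_j:=\inf\big\{t\geq\tau_{j-1}:\ \beta^j_t-\beta^j_{\tau_{j-1}}=-\tfrac12|h_j|\big\},\qquad
\xi_j(t):=\beta^j_{t\wedge\tau_j}-\beta^j_{t\wedge\tau_{j-1}}.$$
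By the strong Markov property, the durations $\tau_j-\tau_{j-1}$ are independent and distributed as $T_{|h_j|/2}$. Hence $\tau_j$ is distributed as $T_a$ with $a=\frac12(|h_1|+\dots+|h_j|)$, and \eqref{passage} gives the second bound in \eqref{tails}. Since $x\notin H$, we have $\sum_j|h_j|=\infty$. So the increasing sequence $(\tau_j)$ tends to infinity in probability, and therefore almost surely.

Now set
$$X_t:=x+B_t,\qquad Y_t:=B_t-2\sum_{j\geq1}\xi_j(t)\,e_j.$$
On a bounded time interval, only finitely many terms of the sum are non-zero. Thus $Y$ is continuous and adapted, and $\ell(Y)$ is a continuous local martingale for every $\ell\in W^*$. Between $\tau_{j-1}$ and $\tau_j$, its quadratic variation grows at speed
$$\sigma(\ell)^2-4\,\ell(e_j)^2+4\,\ell(e_j)^2=\sigma(\ell)^2.$$
L\'evy's characterization gives
$$\E\big[e^{i\ell(Y_t-Y_s)}\,\big|\,\mathcal F_s\big]=e^{-(t-s)\,\sigma(\ell)^2/2}\qquad\text{for }s<t.$$
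Finite Borel measures on $W$ are determined by their characteristic functionals, so $Y$ is an $(\mathcal F_t)$-Brownian motion. Hence $(X,Y)$ is a co-adapted coupling.

Finally, $D_t=\sum_jm_j(t)\,h_j$, where $m_j:=1+2\,\xi_j/|h_j|$. The process $m_j$ is a non-negative martingale that equals $1$ until $\tau_{j-1}$ and $0$ from $\tau_j$ on. So \eqref{stage} holds with $R_j:=\sup_tm_j(t)$, and the first bound in \eqref{tails} is the maximal inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For $x\in H$, we use Proposition \ref{CKprop}(a). For $x\notin H$, choose distinct non-zero vectors $g_j\in H$ with $\norm{x-g_j}\leq2^{-j}$, and apply Proposition \ref{successive} to $h_j:=g_j-g_{j-1}$, where $g_0:=0$. For every $\delta>0$,
$$\sum_j\Prob\big(R_j\,\norm{h_j}\geq\delta\big)\leq\frac1\delta\sum_j\norm{h_j}<\infty.$$
By the Borel--Cantelli lemma, $R_j\,\norm{h_j}\to0$ almost surely. The claim follows from \eqref{stage}.
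\end{proof}

\begin{remark}
The theorem applies in particular to spaces without the approximation property \cite{Enflo}, which have neither a Schauder basis nor a finite-dimensional decomposition. The coupling uses no extra randomness, as $Y$ is an adapted function of $X$.
\end{remark}

\section{The best rate for arbitrary couplings}\label{general}

We turn to the speed of convergence, at first without any restriction on the coupling.

\begin{theorem}\label{thmI}
Let $x\in W$ and let $r$ be a rate.
\begin{enumerate}[(a)]
\item If $I(x,r)<\infty$, there is a coupling with displacement $x$ such that almost surely $\norm{D_t}\leq r(t)$ for all large $t$.
\item If $I(x,r)=\infty$, then under every coupling with displacement $x$, almost surely $\norm{D_t}>r(t)$ for an unbounded set of times $t$.
\end{enumerate}
\end{theorem}

It is convenient to work with the numbers $\theta_k:=2^{-k/2}N(r(2^k))$, $k\geq0$. As $N(r(t))$ is non-decreasing in $t$, the interval $[2^k,2^{k+1}]$ contributes between $\frac12\theta_k^2$ and $\theta_{k+1}^2$ to \eqref{I}. Therefore
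\begin{equation}\label{dyadic}
I(x,r)<\infty\quad\Longleftrightarrow\quad\sum_k\theta_k^2<\infty.
\end{equation}

To bound all couplings at once, we separate the two laws on path space. Estimates of this kind form the elementary half of Strassen's duality \cite{Strassen}. Hirscher and Martinsson \cite{HM} apply them to trajectories of Markov chains under couplings that may anticipate. For two Gaussian vectors in $\R^d$, Bhagoji, Cullina and Mittal \cite{BCM} match a separating half-space with a coupling built from a translation. We use the same two devices, on all time scales simultaneously.

\begin{proposition}\label{separate}
Let $0\leq m\leq n$ and $S:=\sum_{k=m}^n\theta_k^2$. Every coupling with displacement $x$ satisfies
$$\Prob\big(\norm{D_{2^k}}\leq r(2^k)\text{ \upshape for all }m\leq k\leq n\big)\leq2\,e^{-S/48}.$$
\end{proposition}

\begin{proof}
We may assume $S>0$. For each $\epsilon>0$, there is $\ell\in W^*$ with
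\begin{equation}\label{HB}
\sigma(\ell)\leq1\qquad\text{and}\qquad\ell(x)-\epsilon\,\norm\ell\geq N(\epsilon).
\end{equation}
Indeed, if $N(\epsilon)=0$, take $\ell=0$. Otherwise, the convex set $\{h\in H:\ |h|<N(\epsilon)\}$ is non-empty and misses the open ball in $W$ with center $x$ and radius $\epsilon$. The Hahn--Banach theorem provides $\ell\neq0$ with $N(\epsilon)\,\sigma(\ell)\leq\ell(x)-\epsilon\norm\ell$, and we divide by $\sigma(\ell)$.

Let $\ell_k$ satisfy \eqref{HB} for $\epsilon=r(2^k)$, and define a linear functional on paths by
$$\Lambda(w):=\sum_{k=m}^n\theta_k\,2^{-k/2}\,\ell_k(w_{2^k}).$$
For a Brownian motion $B$, the variable $\Lambda(B)$ is centered Gaussian with variance at most
$$\sum_{j,k=m}^n\theta_j\theta_k\,2^{-|j-k|/2}\leq S\sum_{d\in\mathbb Z}2^{-|d|/2}\leq6\,S.$$
On the event in question, \eqref{HB} gives $\ell_k(x-D_{2^k})\geq2^{k/2}\theta_k$ for $m\leq k\leq n$. Since $x-D=Y-(X-x)$, this implies $\Lambda(Y)-\Lambda(X-x)\geq S$. Hence $\Lambda(Y)\geq S/2$ or $\Lambda(X-x)\leq-S/2$. Each of these two events involves only one of the processes, and has probability at most $\exp\big(-(S/2)^2/(12\,S)\big)=e^{-S/48}$.
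\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
For (b), let $n\to\infty$ in Proposition \ref{separate}, use \eqref{dyadic}, and take the union over $m$.

For (a), let $f_k$ be the minimizer in \eqref{N} for $\epsilon=r(2^k)$, so that $|f_k|=2^{k/2}\theta_k$ is non-decreasing. Define $g:[0,\infty)\to H$ by $g(0)=0$, $g(2^k)=f_{k+1}$ for $k\geq0$, and linear interpolation. For $2^k\leq t\leq2^{k+1}$, the vector $g(t)$ is a convex combination of $f_{k+1}$ and $f_{k+2}$. Therefore
\begin{equation}\label{track}
\norm{x-g(t)}\leq r(2^{k+1})\leq r(t).
\end{equation}
The energy of $g$ on this interval is $2^{-k}\,|f_{k+2}-f_{k+1}|^2\leq16\,\theta_{k+2}^2$.

Let $g^{(k)}$ be the path that runs linearly from $0$ to $g(2^k)$ during $[0,2^k]$ and agrees with $g$ afterwards. By \eqref{dyadic},
$$\mathcal E(g^{(k)})\leq2\,\theta_{k+1}^2+16\sum_{i\geq k+2}\theta_i^2\longrightarrow0\qquad\text{as }k\to\infty.$$
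So by \eqref{CM}, the total variation distance between the laws of $(B_t)_{t\geq n}$ and $(B_t+g(t))_{t\geq n}$ tends to $0$ as $n\to\infty$.

Cut both paths into pieces of unit duration, viewed as elements of the Polish space $C([0,1],W)$, and apply Theorem \ref{Goldstein}. We obtain Brownian motions $Y$ and $B$ such that almost surely $Y_t=B_t+g(t)$ for all large $t$. With $X:=x+B$, we then have $D_t=x-g(t)$ for all large $t$, and \eqref{track} completes the proof.
\end{proof}

\section{The price of not looking ahead}\label{coadapted}

In the coupling just constructed, the difference eventually follows a deterministic path. In a co-adapted coupling, the difference is a martingale, so every approach to $0$ comes with some risk of moving away. This restriction is known to slow down couplings of some finite-dimensional diffusions, see for instance \cite{BK}. Here its effect can be determined exactly.

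\begin{theorem}\label{thmJ}
Let $x\in W$ and let $r$ be a rate.
\begin{enumerate}[(a)]
\item If $J(x,r)<\infty$, there is a co-adapted coupling with displacement $x$ such that almost surely $\norm{D_t}/r(t)\to0$.
\item If $J(x,r)=\infty$, then under every co-adapted coupling with displacement $x$, almost surely $\limsup_{t\to\infty}\norm{D_t}/r(t)=\infty$.
\end{enumerate}
\end{theorem}

Both parts rest on a second expression for $J(x,r)$. It involves the $K$-functional of interpolation theory \cite{BL},
$$K(s):=\inf_{h\in H}\big(\norm{x-h}+s\,|h|\big)=\inf_{0<\epsilon\leq\norm x}\big(\epsilon+s\,N(\epsilon)\big),\qquad s>0,$$
and the function
$$\omega(\lambda):=\inf_{t>0}\Big(\frac1{r(t)}+\frac\lambda{\sqrt t}\Big),\qquad\lambda\geq0.$$
Note that $t\mapsto\sqrt t/r(t)$ is an increasing bijection of $(0,\infty)$. One term in the definition of $\omega$ is non-decreasing in $t$ and the other is non-increasing, so
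\begin{equation}\label{cross}
\frac1{r(t)}\leq\omega(\lambda)\leq\frac2{r(t)}\qquad\text{when }\lambda=\frac{\sqrt t}{r(t)}.
\end{equation}

\begin{lemma}\label{mixture}
There is a $\sigma$-finite measure $\pi$ on $(0,\infty)$ such that
\begin{equation}\label{rep}
a\,\omega(b/a)=a\,\omega(0)+\int\min(a,sb)\,\pi(\mathrm ds)\qquad\text{for all }a>0,\ b\geq0.
\end{equation}
Moreover,
\begin{equation}\label{JK}
J(x,r)=\norm x\,\omega(0)+\int K(s)\,\pi(\mathrm ds).
\end{equation}
\end{lemma}

\begin{proof}
As an infimum of increasing affine functions, $\omega$ is concave, non-decreasing and continuous at $0$. Also, $\omega(\lambda)/\lambda\to0$ as $\lambda\to\infty$, so the right derivative $\omega'$ decreases to $0$. Let $\kappa$ be the measure on $(0,\infty)$ with $\kappa((u,\infty))=\omega'(u)$. Then
$$\omega(\lambda)-\omega(0)=\int\min(u,\lambda)\,\kappa(\mathrm du)=\int\min(1,\lambda/u)\,u\,\kappa(\mathrm du).$$
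Hence \eqref{rep} holds if $\pi$ is the image of $u\,\kappa(\mathrm du)$ under $u\mapsto1/u$.

Next, $\epsilon+s\,N(\epsilon)=\int_0^\epsilon1\dd u+\int_\epsilon^{\norm x}s\,|N'(u)|\dd u$. Since $|N'|$ is non-increasing, minimizing over $\epsilon$ gives
$$K(s)=\int_0^{\norm x}\min\big(1,s\,|N'(u)|\big)\dd u.$$
As $J(x,r)=\int_0^{\norm x}\omega(|N'(u)|)\dd u$, equation \eqref{JK} follows from \eqref{rep} and Tonelli's theorem.
\end{proof}

For part (a), we need a good choice of the vectors in Proposition \ref{successive}. The selection of scales in the next proof is the one behind the strong fundamental lemma of interpolation theory, see Cwikel \cite{Cwikel}.

\begin{lemma}\label{scales}
Let $x\notin H$ and $J(x,r)<\infty$. Then there are sequences $(\epsilon_j)_{j\geq0}$ and $(t_j)_{j\geq1}$ of positive numbers, with $\epsilon_0=\norm x$ and $t_j$ increasing to infinity, such that the following hold for $N_j:=N(\epsilon_j)$:
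\begin{enumerate}[(i)]
\item $\epsilon_j\leq\frac12\epsilon_{j-1}$ and $N_j\geq2N_{j-1}$ for all $j\geq1$.
\item The numbers $p_j:=\epsilon_{j-1}/r(t_j)$ satisfy $p_j=N_j/\sqrt{t_j}$ and $\sum_jp_j<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\epsilon_{j-1}$, let $\epsilon_j$ be the largest number satisfying the two inequalities in (i). It exists by \eqref{unbounded} and the continuity of $N$, and at least one of the inequalities is then an equality. We claim that
\begin{equation}\label{fundamental}
\sum_{j\geq1}\min(\epsilon_{j-1},sN_j)\leq4\,K(s)\qquad\text{for all }s>0.
\end{equation}
Given $0<\epsilon\leq\norm x$, choose $i$ with $\epsilon_i<\epsilon\leq\epsilon_{i-1}$. By (i), the terms with $j<i$ sum to at most $2sN_{i-1}\leq2sN(\epsilon)$, and those with $j>i$ to at most $2\epsilon_i\leq2\epsilon$. For the remaining term, either $\epsilon_{i-1}=2\epsilon_i\leq2\epsilon$ or $N_i=2N_{i-1}\leq2N(\epsilon)$. So the whole sum is at most $4\,(\epsilon+sN(\epsilon))$, which proves \eqref{fundamental}.

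Define $t_j$ by $\sqrt{t_j}/r(t_j)=N_j/\epsilon_{j-1}$. These ratios are positive and increase to infinity, hence so do the $t_j$. By \eqref{cross}, we have $p_j\leq\epsilon_{j-1}\,\omega(N_j/\epsilon_{j-1})$. Lemma \ref{mixture} and \eqref{fundamental} now give
$$\sum_jp_j\leq2\,\norm x\,\omega(0)+4\int K(s)\,\pi(\mathrm ds)\leq4\,J(x,r),$$
which is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmJ}(a)]
By Proposition \ref{CKprop}(a), we may assume $x\notin H$. Take the sequences from Lemma \ref{scales}, let $g_j$ be the minimizer in \eqref{N} for $\epsilon=\epsilon_j$, and put $h_j:=g_j-g_{j-1}$. Then $g_0=0$ and $x=\sum_jh_j$. Each $h_j$ is non-zero, because $N_j>N_{j-1}$. Furthermore,
$$\norm{h_j}\leq2\,\epsilon_{j-1}=2\,p_j\,r(t_j),\qquad|h_1|+\dots+|h_j|\leq4N_j=4\,p_j\sqrt{t_j}.$$
For the coupling of Proposition \ref{successive} and any $\delta>0$, we therefore get
$$\Prob\big(R_j\,\norm{h_j}\geq\delta\,r(t_j)\big)\leq2\,p_j/\delta,\qquad\Prob(\tau_j>t_j)\leq4\,p_j.$$
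By the Borel--Cantelli lemma, almost surely $R_j\norm{h_j}/r(t_j)\to0$, and $\tau_j\leq t_j$ for all large $j$. For such $j$ and $\tau_{j-1}\leq t\leq\tau_j$, we have $r(t)\geq r(t_i)$ for all $i\geq j$. Thus \eqref{stage} yields
$$\frac{\norm{D_t}}{r(t)}\leq\frac{R_j\,\norm{h_j}}{r(t_j)}+2\sum_{i>j}p_i,$$
and the right-hand side tends to $0$ as $j\to\infty$.
\end{proof}

For part (b), we stop a given coupling when its distance first reaches a multiple of $r$. If this fails to happen with positive probability, the martingale property forces the stopped paths to carry the entire initial displacement. A path stopped at a late time $t$ can carry at most a multiple of $r(t)$. The next lemma limits what the paths stopped early can carry.

\begin{lemma}\label{variance}
Let $M$ be a non-negative continuous martingale with $M_0=a>0$ and $\langle M\rangle_t\leq vt$ for all $t$. Then $\E\,(M_t-a)^2\leq2a\sqrt{vt}$.
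\end{lemma}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem, $M_t=a-b_{\langle M\rangle_t}$ for a standard real Brownian motion $b$, possibly on an enlarged space. Almost surely, $b$ exceeds $a$ immediately after the time $T_a$ at which it first reaches $a$. Since $M\geq0$, it follows that $\langle M\rangle_t\leq T_a$. By \eqref{passage},
$$\E\,(M_t-a)^2=\E\,\langle M\rangle_t\leq\E\min(vt,T_a)\leq\int_0^{vt}\frac a{\sqrt u}\dd u=2a\sqrt{vt},$$
as claimed.
\end{proof}

\begin{proposition}\label{stopping}
Suppose that a co-adapted coupling with displacement $x$ satisfies $\limsup_{t\to\infty}\norm{D_t}/r(t)<\infty$ with positive probability. Then there is a finite measure $\nu$ on $(0,\infty)$ such that
$$K(s)\leq\int\min\big(r(t),s\sqrt t\,\big)\,\nu(\mathrm dt)\qquad\text{for all }s>0.$$
\end{proposition}

\begin{proof}
The process $\norm{D_t}/r(t)$ is continuous, so it is bounded with positive probability. We can therefore choose $C>\norm x/r(0)$ such that the stopping time
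$$\tau:=\inf\{t\geq0:\ \norm{D_t}\geq C\,r(t)\}$$
satisfies $p:=\Prob(\tau=\infty)>0$. Note that $\tau>0$. Define
$$\Psi(s):=\sum_{j\geq0}2^{-j/4}\;\E\Big[\min\big(r(2^j\tau),\,s\sqrt{2^j\tau}\,\big);\ \tau<\infty\Big].$$
This is the integral of $\min(r(t),s\sqrt t)$ against a finite measure that does not depend on $s$. So it suffices to bound $K$ by a constant multiple of $\Psi$.

Fix $s>0$ and put $a:=K(s)/2$, which we may assume to be positive. The map $y\mapsto\inf_{h\in H}(\norm{y-h}+s|h|)$ is a seminorm on $W$. It is at most $\norm y$ for all $y$, and at most $s|y|$ for $y\in H$. By the Hahn--Banach theorem, there is thus $\ell\in W^*$ with
$$\norm\ell\leq1,\qquad\sigma(\ell)\leq s,\qquad\ell(x)=K(s)=2a.$$
Let $\rho$ be the first time at which $\ell(D_t)=a$, and set
$$M_t:=\ell(D_{t\wedge\tau\wedge\rho})-a.$$
Since the coupling is co-adapted, $M$ is a continuous martingale. It starts at $a$, takes values in $[0,Cr(0)]$, and satisfies
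$$\langle M\rangle_t\leq2\,\langle\ell(X)\rangle_t+2\,\langle\ell(Y)\rangle_t\leq4s^2t.$$
On $\{\tau=\infty\}$ we have $D_t\to0$, hence $\rho<\infty$ and $M_\infty=0$. On $\{\tau<\infty\}$ we have $M_\infty=M_\tau\leq C\,r(\tau)$. The identity $\E\,M_\infty=a$ can therefore be written as
\begin{equation}\label{balance}
ap=\E\,[M_\tau-a;\ \tau<\infty].
\end{equation}

Let $T>0$ be the solution of $r(T)=s\sqrt T$. We split \eqref{balance} according to whether $\tau>T$ or $\tau\leq T$. If $T<\tau<\infty$, then $r(\tau)\leq s\sqrt\tau$. Comparing with the term $j=0$ of $\Psi(s)$, we find
\begin{equation}\label{late}
\E\,[M_\tau-a;\ T<\tau<\infty]\leq C\,\Psi(s).
\end{equation}

The event $\{\tau\leq T\}$ is the disjoint union of the events $A_j:=\{T/2<2^j\tau\leq T\}$, $j\geq0$. On $A_j$, the minimum in the $j$th term of $\Psi(s)$ is at least $s\sqrt{T/2}$. Hence
$$U:=s\sqrt T\,\sum_{j\geq0}2^{-j/4}\,\Prob(A_j)\leq\sqrt2\,\Psi(s).$$
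Also, $M_\tau=M_{2^{-j}T}$ on $A_j$. Lemma \ref{variance} and two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\E\,[M_\tau-a;\ \tau\leq T]&\leq\sum_{j\geq0}\Big(4as\sqrt{2^{-j}T}\;\Prob(A_j)\Big)^{1/2}\\
&\leq2\sqrt a\,\Big(\sum_{j\geq0}2^{-j/4}\Big)^{1/2}\sqrt U
\leq6\sqrt{aU}\leq\frac{ap}2+\frac{18\,U}p.
\end{align*}
Together with \eqref{balance} and \eqref{late}, this shows that $\frac12ap\leq(C+26/p)\,\Psi(s)$. In other words,
$$K(s)\leq\frac4p\,\Big(C+\frac{26}p\Big)\,\Psi(s),$$
with a constant that does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmJ}(b)]
Suppose that the conclusion fails for some co-adapted coupling, and let $\nu$ be as in Proposition \ref{stopping}. By Tonelli's theorem, \eqref{rep} and \eqref{cross},
$$\int K(s)\,\pi(\mathrm ds)\leq\int r(t)\,\omega\Big(\frac{\sqrt t}{r(t)}\Big)\,\nu(\mathrm dt)\leq2\,\nu\big((0,\infty)\big)<\infty.$$
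By \eqref{JK}, this contradicts $J(x,r)=\infty$.
\end{proof}

Let us see what the two tests say in concrete cases. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$.

\begin{example}
Suppose that $N(\epsilon)\asymp\epsilon^{-\gamma}$ for small $\epsilon$, where $\gamma>0$, and let
$$r(t)=t^{-1/(2\gamma)}\,(\log t)^c\qquad\text{for large }t.$$
The integrand in \eqref{I} is of order $t^{-1}(\log t)^{-2c\gamma}$. As for \eqref{J}, convexity gives $|N'(\epsilon)|\asymp\epsilon^{-\gamma-1}$, and \eqref{cross} gives $\omega(\lambda)\asymp\lambda^{1/(\gamma+1)}(\log\lambda)^{-c\gamma/(\gamma+1)}$ for large $\lambda$. So the integrand in \eqref{J} is of order $\epsilon^{-1}(\log\frac1\epsilon)^{-c\gamma/(\gamma+1)}$. The rate $r$ is therefore attained by some coupling if and only if $c>\frac1{2\gamma}$, and by a co-adapted one if and only if $c>1+\frac1\gamma$.
\end{example}

\begin{example}
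Let $W$ be the space of continuous functions on $[0,1]$ that vanish at $0$, with the supremum norm and Wiener measure. Then $|h|^2=\int_0^1h'(u)^2\dd u$, and Brownian motion in $W$ is the Brownian sheet. Take $x(u)=u^{1/4}$.

Replacing $x$ by its chord on $[0,\epsilon^4]$ shows that $N(\epsilon)=O(1/\epsilon)$. Conversely, for $\epsilon\leq\frac12$, the condition $\norm{x-h}\leq\epsilon$ forces $h(16\epsilon^4)\geq\epsilon$ and hence $|h|\geq1/(4\epsilon)$. So the previous example applies with $\gamma=1$. The two sheets can eventually be kept within distance $t^{-1/2}(\log t)^c$ if and only if $c>\frac12$, and a co-adapted coupling can do so if and only if $c>2$.
\end{example}

\begin{remark}
The geometry of the pair $(W,H)$, which plays no role in Theorem \ref{exist}, does govern the rates. For instance, let $r(t)=(1+t)^{-\alpha}$ with $\alpha>0$, and put $\eta:=2\alpha/(1+2\alpha)$. Then $\omega(\lambda)\asymp1+\lambda^\eta$, and $\lambda^\eta$ is a constant multiple of $\int_0^\infty\min(1,s\lambda)\,s^{-\eta-1}\dd s$. Hence $J(x,r)$ is finite exactly when $\int_0^\infty K(s)\,s^{-\eta-1}\dd s$ is. The displacements that can be coupled co-adaptedly at rate $t^{-\alpha}$ are thus precisely the elements of the real interpolation space $(W,H)_{\eta,1}$.
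\end{remark}

We close by showing that the gap seen in the examples is always present, unless the two processes can be made to meet.

\begin{proposition}\label{gap}
For every $x\notin H$, there is a rate $r$ with $I(x,r)<\infty$ and $J(x,r)=\infty$.
\end{proposition}

\begin{proof}
By \eqref{unbounded}, $N$ is a continuous decreasing bijection from $(0,\norm x]$ onto $[0,\infty)$. So we can define a rate by $N(r(t))=\sqrt t/\log t$ for $t\geq e^2$, and $r(t)=r(e^2)$ for smaller $t$. Clearly $I(x,r)<\infty$.

Assume that $J(x,r)<\infty$, and take the sequences from Lemma \ref{scales}. Choose $m$ such that $t_m\geq e^2$ and $p_j\leq1$ for all $j\geq m$. For $j\geq m$ and $t_j\leq t\leq t_{j+1}$, we have $r(t)\geq r(t_{j+1})=\epsilon_j/p_{j+1}\geq\epsilon_j$, and therefore $N(r(t))\leq N_j$. This gives
$$\int_{t_m}^\infty\frac{\mathrm dt}{t\log t}=\int_{t_m}^\infty\frac{N(r(t))}{t^{3/2}}\dd t\leq\sum_{j\geq m}\frac{2N_j}{\sqrt{t_j}}=2\sum_{j\geq m}p_j<\infty,$$
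a contradiction.
\end{proof}

\end{document}
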